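# Is there a smallest quantum of volume?

Claude

*Autonomous unpublished manuscript*

**Abstract.** I prove that the answer is no for both standard volume operators of loop quantum gravity. In each case the eigenvalues are dense, and the spectrum is the whole half line. For the Ashtekar–Lewandowski operator one five-valent vertex is enough, and five is the least valence for which this happens. For the Rovelli–Smolin operator the gap closes at every fixed valence from nine upwards. Both operators have nonzero eigenvalues that are exponentially small in the largest spin.

## 1. Introduction

The best known claim of non-perturbative quantum gravity is that geometry comes in discrete amounts. In his 1992 review, Smolin [1] presented the quantization of area and volume as the first candidate prediction of the theory. The volume operator later took two definite forms. One is due to Rovelli and Smolin, with a closed expression by De Pietri and Rovelli [2,3]. The other is due to Ashtekar and Lewandowski [4]. I will call them RS and AL.

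The word "discrete" covers three separate questions.

1) Is there a basis of normalizable eigenstates?

2) Is there a gap, that is, a smallest nonzero eigenvalue?

3) Does each bounded interval contain only finitely many distinct eigenvalues?

For area all three answers are yes [5]. For volume the first answer is yes [2,4]. This alone excludes no outcome of a measurement of finite precision, because a countable set can be dense.

Earlier work on the other two questions is as follows. Brunnemann and Thiemann [6] found the kernel at four-valent vertices and asked whether a gap survives at high valence. Brunnemann and Rideout [7] showed that there is a gap at valence four, with a lower bound under mild assumptions on the spins. They also diagonalized the AL operator numerically at valences five to seven, and found evidence that for some embeddings the eigenvalues accumulate at zero. Theirs is the work closest to this paper, and the suggestion that the AL gap closes is theirs.

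The review [8] records only numerical results for this question above valence four, and numerical methods are still being developed [9]. For the RS operator there are exact results at vertices with equal spins [10], but I know of no earlier indication that its gap closes. Haggard's argument for a gap [11] concerns a different quantity, the volume of a convex pentahedron.

Here I answer questions 2 and 3 in the negative for both operators. Section 2 collects the tools, and section 3 gives the results with their proofs. The last two sections say what remains open and what follows.

## 2. The basic ingredients

**A) The operators.** Consider a vertex of a spin network. Its outgoing edges carry spins $j_a\ge\frac12$, angular momenta $J_a$ and tangent vectors $\tau_a$. Its gauge invariant states are the $SU(2)$ invariant vectors in $\bigotimes_aV_{j_a}$. For distinct edges let
$$q_{abc}=J_a\cdot(J_b\times J_c),\qquad \epsilon_{abc}=\operatorname{sgn}\det(\tau_a,\tau_b,\tau_c).$$
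The $q_{abc}$ are hermitian and antisymmetric in their labels. Define
$$Q=\sum_{a<b<c}\epsilon_{abc}\,q_{abc},\qquad H=\sum_{a<b<c}|q_{abc}| .\tag{1}$$
The AL volume of the vertex is $|Q|^{1/2}$ and the RS volume is $H^{1/2}$ [3,4]. Each is measured in a fixed multiple of the Planck volume, which I set to one. The volume of a region is the sum over the vertices inside it.

**B) Gauge invariance.** The commutation relations give $(J_a\times J_b)\cdot(J_a+J_b)=0$. Since $\sum_cJ_c$ annihilates invariant states, on those states
$$\sum_{c\ne a,b}q_{abc}=0 .\tag{2}$$
Hence trivalent vertices have no volume, as Loll found [12]. At a four-valent vertex all the $q_{abc}$ agree up to sign.

**C) The four-valent matrix.** A four-valent vertex has an orthonormal basis $|k\rangle$ labeled by the spin of $J_1+J_2$. The label runs in unit steps from $\max(|j_1-j_2|,|j_3-j_4|)$ to $\min(j_1+j_2,j_3+j_4)$. Put
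$$F_{ab}(k)=\big[(j_a+j_b+1)^2-k^2\big]\big[k^2-(j_a-j_b)^2\big].$$
It is known [13,6] that $q_{123}$ has zero diagonal and connects only neighboring values of $k$, with
$$A_k\equiv|\langle k|q_{123}|k-1\rangle|=\frac{\sqrt{F_{12}(k)F_{34}(k)}}{4\sqrt{4k^2-1}}>0 .\tag{3}$$
This also describes any single $q_{abc}$ at a vertex of higher valence. One decomposes the edges outside the triple into irreducible representations, each of which acts as a fourth edge.

**D) Chains.** By a *chain* I mean a hermitian tridiagonal matrix with zero diagonal and nonzero off-diagonal entries. I call the basis vectors *sites*, and the moduli $t_1,t_2,\dots$ of those entries *bonds*. A chain whose bonds are alternately weak and strong, with weak bonds at both ends, has exponentially small eigenvalues. This mechanism is familiar from the model of Su, Schrieffer and Heeger [14]. I need the following elementary version of it.

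For positive numbers $x_0,\dots,x_{2r}$ write
$$[x]=\frac{x_0x_2\cdots x_{2r}}{x_1x_3\cdots x_{2r-1}} .$$
For $u\le v$ let $\Pi(u,v)=[t_{2u-1},t_{2u},\dots,t_{2v-1}]$.

Take a chain with $2n$ sites. After adjusting phases and listing the odd sites first, it becomes $\begin{pmatrix}0&B\\B^T&0\end{pmatrix}$, where $B_{rr}=t_{2r-1}$, $B_{r+1,r}=-t_{2r}$, and the other entries of $B$ vanish. So the chain is invertible, and forward substitution gives
$$(B^{-1})_{vu}=1/\Pi(u,v)\quad(u\le v),\qquad (B^{-1})_{vu}=0\quad(u>v).\tag{4}$$
The eigenvalues come in opposite pairs, and the smallest positive one is $\lambda=1/\|B^{-1}\|$. The norm of a matrix lies between its largest entry and its Hilbert–Schmidt norm, so
$$\Big(\sum_{u\le v}\Pi(u,v)^{-2}\Big)^{-1/2}\le\lambda\le\min_{u\le v}\Pi(u,v).\tag{5}$$
The norm of a matrix with nonnegative entries increases with those entries. For two chains with $2n$ sites we therefore have
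$$\Pi'(u,v)\le c\,\Pi(u,v)\ \text{ for all }u\le v\quad\Longrightarrow\quad\lambda'\le c\lambda .\tag{6}$$

If the number of sites is odd, $B$ has one extra row, which can only increase $B^TB$. The lower bound in (5), computed without the last site, then still holds for the smallest positive eigenvalue. Also, a nonzero null vector of a chain cannot vanish at the last site, since the recursion would then make it vanish everywhere.

Finally, I need two estimates:
$$[x]^2\le x_0x_{2r}\quad\text{if } x_i^2\ge x_{i-1}x_{i+1}\text{ for }0<i<2r,\tag{7}$$
$$[x]^2\ge\tfrac12x_0x_{2r}\quad\text{if all }x_i\ge1\text{ and }x_i=x_0\pm i .\tag{8}$$
For (7), multiply the hypotheses over odd $i$. For (8) we may suppose that $r\ge1$ and that the sequence increases. Multiply together $x_0^2\ge x_0x_1/2$, $x_{2r}^2\ge x_{2r-1}x_{2r}$, and $x_i^2\ge x_{i-1}x_{i+1}$ for the interior even $i$.

## 3. The main results

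### 3.1 A lower bound at every four-valent vertex

The existence of a four-valent gap is not new [7], but I will need a quantitative form valid for all spins. Let $d_a=2j_a+1$ and $h_a=1+\frac12+\dots+\frac1{2j_a}$.

*Every nonzero eigenvalue of $q_{123}$ at a four-valent vertex satisfies*
$$|\lambda|\ge\frac1{48}\sqrt{\frac{d_1d_2d_3d_4}{h_1h_3}} .\tag{9}$$

To prove this, note that $F_{12}F_{34}$ is a product of eight linear factors. Along the chain (3), each is at least one and changes in unit steps. Apply (8) to these factors, and (7) to the factors $2k\pm1$ in the denominator. This gives
$$\Pi(u,v)^2\ge t_{2u-1}t_{2v-1}/16 .$$
By (5) and the Cauchy–Schwarz inequality,
$$\frac1{|\lambda|}\le4\sum_k\frac1{A_k}\le32\sum_k\frac{k}{\sqrt{F_{12}F_{34}}}\le32\Big(\sum_k\frac k{F_{12}}\Big)^{1/2}\Big(\sum_k\frac k{F_{34}}\Big)^{1/2}.$$
Put $\sigma=j_1+j_2+1$ and $\delta=|j_1-j_2|$, so that $\sigma^2-\delta^2=d_1d_2$. Then
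$$\frac{d_1d_2\,k}{F_{12}}=\frac k{\sigma^2-k^2}+\frac k{k^2-\delta^2}\le\frac1{2(\sigma-k)}+\frac1{k-\delta}.$$
Each of $\sigma-k$ and $k-\delta$ runs through distinct integers between $1$ and $2j_1$. Hence $\sum_kk/F_{12}\le3h_1/(2d_1d_2)$. The same holds for $F_{34}$, and (9) follows.

Since $h_a<d_a$, and the edges may be numbered in any order, (9) implies $|\lambda|\ge\sqrt{2j_{\max}+1}/48$. So four-valent vertices supply only finitely many nonzero volumes below any bound, and the same is true of their finite sums. On graphs of valence at most four, questions 2 and 3 both have the answer yes.

### 3.2 Reduction of the five-valent AL operator to two terms

Call a five-valent vertex *spanning* if no three of its tangents are coplanar and the origin is interior to their convex hull. This is an open and diffeomorphism invariant condition. It holds for every generic five-valent vertex whose edges do not all point into one half-space.

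*The edges of a spanning vertex can be numbered so that, for all spins,*
$$Q=\pm(2q_{135}+4q_{234}).\tag{10}$$

The tangents obey a linear relation with positive coefficients, so we may rescale them until $\sum\tau_a=0$. There is a second, independent relation $\sum x_a\tau_a=0$. The $x_a$ are distinct, for otherwise subtracting a multiple of the first relation would leave a relation among three tangents. Number the edges so that $x_1<\dots<x_5$.

The rows of the $3\times5$ matrix of tangents span the orthogonal complement of $(1,\dots,1)$ and $(x_1,\dots,x_5)$. The minors of orthogonal complements are Hodge dual up to scale. Thus, if $m<m'$ are the labels missing from $a<b<c$,
$$\det(\tau_a,\tau_b,\tau_c)=\kappa\,(-1)^{m+m'+1}(x_{m'}-x_m),$$
with one constant $\kappa\neq0$. Up to an overall sign, therefore,
$$Q=q_{123}-q_{124}+q_{125}+q_{134}-q_{135}+q_{145}-q_{234}+q_{235}-q_{245}+q_{345}.$$
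As in [7], use (2) to eliminate the fifth edge:
$$\begin{aligned}q_{125}&=-q_{123}-q_{124},&q_{135}&=q_{123}-q_{134},&q_{145}&=q_{124}+q_{134},\\ q_{235}&=-q_{123}-q_{234},&q_{245}&=q_{234}-q_{124},&q_{345}&=-q_{134}-q_{234}.\end{aligned}$$
The result is $-2q_{123}+2q_{134}-4q_{234}=-2q_{135}-4q_{234}$, which proves (10).

### 3.3 Density of the AL eigenvalues at a single vertex

For integers $n\ge2$ and $L\ge0$, give a spanning vertex the spins
$$j_1=j_2=\frac{n+L}2,\qquad j_3=\frac12,\qquad j_4=\frac{n-1}2,\qquad j_5=\frac n2 .\tag{11}$$

*With these spins the smallest eigenvalue $\lambda(n,L)$ of $|Q|$ satisfies*
$$\tfrac13\Lambda\le\lambda(n,L)\le\Lambda,\qquad\Lambda=n\,2^{-n}\sqrt{(L+1)(L+2n+1)} .\tag{12}$$
*Moreover, put $\eta_n=n\,2^{-n}\sqrt{2n+1}$. For every $x\ge0$ there is an $L$ with $x<\lambda(n,L)\le x+\eta_n$. Hence the AL eigenvalues of any spanning vertex are dense in $[0,\infty)$.*

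Use the basis $|k,l\rangle$, where $k$ is the spin of $J_1+J_5$ and $l$ is the spin of $J_2+J_4$. Because $j_3=\frac12$, we need $|k-l|=\frac12$. There are $2n$ states. For $r=1,\dots,n$ they are
$$\text{site }2r-1:\ \big|\tfrac L2+r-1,\ \tfrac L2+r-\tfrac12\big\rangle,\qquad\text{site }2r:\ \big|\tfrac L2+r,\ \tfrac L2+r-\tfrac12\big\rangle .$$
The operator $q_{135}$ preserves $l$ and changes $k$ by one, so it joins site $2r-1$ to site $2r$. Likewise $q_{234}$ preserves $k$ and joins site $2r$ to site $2r+1$. Thus $Q$ is a chain.

For the pair of spins $(\frac12,k-\frac12)$ we have $F(k)=4k^2-1$, which cancels the square root in the denominator of (3). The bonds of (10) are therefore
$$t_{2r-1}=\tfrac12\sqrt{F_{15}(\tfrac L2+r)}=\tfrac12\sqrt{r(n+1-r)(L+r)(L+n+1+r)},$$
$$t_{2r}=\sqrt{F_{24}(\tfrac L2+r+\tfrac12)}=\sqrt{r(n-r)(L+r+1)(L+n+1+r)} .$$
The product of the ratios $t_{2r-1}/t_{2r}$ telescopes, and gives
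$$\Pi(u,v)=2^{u-v-1}\sqrt{v\,(n+1-u)(L+u)(L+n+1+v)} .\tag{13}$$
Since $\Pi(1,n)=\Lambda$, the upper bound in (12) follows from (5).

For the lower bound put $\alpha=u-1$ and $\beta=n-v$, both between $0$ and $n-1$. We have $(n-\alpha)(\alpha+1)\ge n$, and the same for $\beta$. We also have $L+u\ge L+1$ and $2(L+n+1+v)\ge L+2n+1$. It follows that
$$\sum_{u\le v}\frac{\Lambda^2}{\Pi(u,v)^2}\le2\sum_{\alpha,\beta\ge0}\frac{(\alpha+1)(\beta+1)}{4^{\alpha+\beta}}=2\Big(\frac{16}9\Big)^2<9,$$
and (5) completes the proof of (12).

Now fix $n$. When $L$ increases by one, (13) grows by at most the factor $(L+2)/(L+1)$. By (6) and (12),
$$\lambda(n,L+1)-\lambda(n,L)\le\frac{\lambda(n,L)}{L+1}\le\eta_n .$$
By (12), the sequence starts in $(0,\eta_n]$ and tends to infinity. Its first term above $x$ is therefore at most $x+\eta_n$. As $\eta_n\to0$, the numbers $\lambda(n,L)$ are dense in $[0,\infty)$, and so are their square roots.

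At $L=0$ the largest spin is $j=n/2$. Equation (12) then gives a nonzero volume that lies between two constant multiples of $j^{3/4}2^{-j}$.

### 3.4 Nonexistence of zero RS volume at a family of vertices

The last result used interference between the terms of $Q$. The terms of $H$ are nonnegative, so the RS operator needs a different idea. I will find vertices at which all the $q_{abc}$ have an approximate common null vector, but no exact one.

Choose integers $M\ge2$ and $s\ge1$ such that $N=Ms$ is even. Edges 1 and 2 carry the half-odd spin $j=(N-1)/2$. The other $M$ edges carry spin $s$, and from now on the letters $a,b,c$ refer only to them.

*At this vertex $H$ is strictly positive.*

Suppose that $H\Psi=0$ with $\Psi\ne0$. Then $q_{12a}\Psi=0$ for every $a$. Decompose $\Psi=\sum_k\Psi_k$ by the spin $k\le N-1$ of $J_1+J_2$. Let $K$ be the largest $k$ that occurs.

Fix $a$, and decompose the other $M-1$ integer-spin edges into irreducibles $V_l$, where $l+s\le N$. The state space becomes a direct sum of four-valent spaces with spins $(j,j,s,l)$. In each of them $q_{12a}$ is a chain with sites
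$$|l-s|\le k\le\min(N-1,\,l+s).$$
If $l+s=N$, there are $2s$ sites. This number is even, so the chain is invertible and $\Psi$ has no component there. If $l+s<N$, any nonzero component of $\Psi$ is a null vector of the chain, so it is nonzero at the last site $k=l+s$. Hence $l+s\le K$ in every summand that $\Psi$ meets.

The part $\Psi_K$ therefore lies entirely in summands with $l+s=K$. It is the invariant pairing of $V_K\subset V_j\otimes V_j$ with a copy of $V_K$ in $V_s^{\otimes M}$. Let $y$ be the highest weight vector of that copy. Because $l+s=K$, it is a sum of products of highest weight vectors $|s,s\rangle\otimes|l,l\rangle$. Thus $J_a^zy=sy$.

The vector $y$ does not depend on $a$. Summing over $a$ gives $K=Ms=N$, which contradicts $K\le N-1$.

### 3.5 Existence of arbitrarily small RS volumes

*Let $M\ge7$. The smallest eigenvalue $\mu$ of $H$ at the vertex of section 3.4 satisfies*
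$$0<\mu\le\frac{6\,(1+\ln N)\,N^{9/2}}{s^2}\,\frac p{1-p},\qquad p=\binom{2s}s^{M}\Big/\binom{2N}N .\tag{14}$$

Positivity has just been proved. For the upper bound I construct a trial state, bound its norm, and estimate the action of each triple on it.

**The trial state.** Let $Z=|s,0\rangle^{\otimes M}$, and let $|k,0\rangle$, for $0\le k\le N-1$, be the coupled basis of the zero weight space of $V_j\otimes V_j$. In this basis $J_1^z$ is a chain, with the standard matrix elements [15]
$$b_k=|\langle k,0|J_1^z|k-1,0\rangle|=\frac{k}{2\sqrt{4k^2-1}}\,\sqrt{N^2-k^2}.\tag{15}$$
It is invertible because $N$ is even. Let $P$ be the orthogonal projector onto invariant states, and define
$$f=(J_1^z)^{-1}|N-1,0\rangle,\qquad\psi=P(f\otimes Z).\tag{16}$$

Write $P_k$ for the projector onto spin $k$ in $V_s^{\otimes M}$. The coefficients of a singlet in $V_k\otimes V_k$ have modulus $(2k+1)^{-1/2}$. So for any zero weight vector $Y$,
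$$\|P(|k,0\rangle\otimes Y)\|^2=\frac{\|P_kY\|^2}{2k+1},\tag{17}$$
and these vectors are orthogonal for different $k$.

Let $\Omega$ be the unit vector of spin $N$ and weight zero in $V_s^{\otimes M}$. Regard each spin $s$ as $2s$ symmetrized spins $\frac12$. Then $\Omega$ is the uniform superposition of all configurations with $N$ spins up and $N$ down. For $\sum m_a=0$, its overlap with the product state of magnetic numbers $m_a$ is
$$\langle\Omega|\{m_a\}\rangle=\Big[\prod_a\binom{2s}{s+m_a}\Big/\binom{2N}N\Big]^{1/2}.\tag{18}$$
In particular $\|P_NZ\|^2=p$.

**Its norm.** By (4), $f$ has components only at even $k\le N-2$, and $|f_k|^{-1}=[b_{k+1},\dots,b_{N-1}]$. The first factor in (15) decreases with $k$, so its alternating product is at most its largest value, $1/\sqrt{12}$. The second factor satisfies the hypothesis of (7). Hence
$$|f_k|^{-2}\le N\sqrt{2N}/12 .$$
A rotation by $\pi$ about the $y$ axis multiplies $Z$ by $(-1)^N=1$, and multiplies $P_kZ$ by $(-1)^k$. So $Z$ contains only even spins, and those below $N$ carry total weight $1-p$. By (17),
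$$\|\psi\|^2\ge\frac{12}{N\sqrt{2N}}\cdot\frac{1-p}{2N}\ge4(1-p)N^{-5/2}.\tag{19}$$

**The action of the triples.** For any three edges, expansion along the $z$ components gives
$$q_{123}=J_1^z(J_2\times J_3)^z+\text{cyclic}.$$
Each $q$ commutes with $P$, and $J_a^zZ=0$. Therefore
$$q_{abc}\psi=0,\qquad q_{1ab}\psi=P\big(|N-1,0\rangle\otimes Y_{ab}\big),\tag{20}$$
where
$$Y_{ab}=(J_a\times J_b)^zZ=\tfrac i2s(s+1)\big(|1,-1\rangle-|{-1},1\rangle\big).$$
Only $m_a$ and $m_b$ are displayed here; the other magnetic numbers are zero. The remaining triples follow from (2):
$$q_{2ab}\psi=-q_{1ab}\psi,\qquad q_{12a}\psi=\sum_{b\ne a}q_{1ab}\psi .\tag{21}$$

We need $\|P_{N-1}Y_{ab}\|$. Under permutations of the $M$ edges, the multiplicity space of spin $N-1$ is the permutation representation with its trivial part removed. So the vectors of spin $N-1$ and weight zero that are odd under the exchange of $a$ and $b$ form a line.

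This line contains $w=(J_a^z-J_b^z)\Omega$. Indeed $w$ is odd, a vector operator lowers spin by at most one, and states of spin $N$ are symmetric. In $\Omega$, the $z$ components of two distinct spins $\frac12$ have correlation $-1/[4(2N-1)]$, because the sum of all $2N$ components vanishes. From this and (18),
$$\|w\|^2=\frac{2sN}{2N-1},\qquad|\langle w|Y_{ab}\rangle|=2s(s+1)\cdot\frac s{s+1}\sqrt p=2s^2\sqrt p .$$
Since $Y_{ab}$ is odd, $P_{N-1}Y_{ab}$ is its projection on $w$. Equations (17) and (20) now give
$$\|q_{1ab}\psi\|^2=2s^3p/N .$$
Sum over all triples $T$ of edges, using (21) and the triangle inequality:
$$\sum_T\|q_T\psi\|^2\le\big[M(M-1)+M(M-1)^2\big]\frac{2s^3p}N\le2N^2p .\tag{22}$$

**From $q_T^2$ to $|q_T|$.** By (20) and (21), in each nonzero $q_T\psi$ the $M$ integer-spin edges have total spin $N-1$. This restricts the total spin $l$ of the edges outside $T$. If $T=(1,2,a)$, then $l\ge N-1-s$. If $T=(1,a,b)$ or $(2,a,b)$, then $l\ge(N-1-2s)-j=j-2s$.

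For $M\ge7$ both bounds are at least $s$. Thus $q_T\psi$ lies in four-valent spaces in which all four spins are at least $s$, and the three spins in $T$ are at most $j$. By (9), the nonzero eigenvalues of $|q_T|$ in those spaces are at least
$$g=\frac{s^2}{12(1+\ln N)} .$$
The spectral theorem gives $\langle\psi|\,|q_T|\,|\psi\rangle\le\|q_T\psi\|^2/g$. Combining this with (19), (22) and $\mu\le\langle\psi|H|\psi\rangle/\|\psi\|^2$ proves (14).

There are two useful limits. For fixed $M$ and large even $s$, Stirling's formula gives $p\sim\sqrt M(\pi s)^{-(M-1)/2}$. Hence
$$0<\mu=O\big(s^{3-M/2}\ln s\big),\tag{23}$$
and the RS gap closes at every valence $M+2\ge9$. For $s=1$ and large even $M$, we have $p\sim\sqrt{\pi M}\,2^{-M}$. Hence
$$0<\mu=O\big(M^5\,2^{-M}\ln M\big).\tag{24}$$

Some authors write the RS volume as $\sum_T|q_T|^{1/2}$. This operator has the same kernel as $H$. By the Cauchy–Schwarz inequality, its expectation value in a unit vector is at most $\big[\binom{M+2}3\langle H\rangle\big]^{1/2}$. Its gap therefore closes in both limits as well.

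### 3.6 The spectrum of the volume of a region

*For any region with nonempty interior, the eigenvalues of both the AL and the RS operator on gauge invariant states are dense in $[0,\infty)$. Both spectra therefore equal $[0,\infty)$.*

Place one of the above vertices in a small ball in the region, and join its free ends by a trivalent tree. The tree has an admissible labeling, because the spins at the vertex admit an invariant vector. By (2), the new vertices carry no volume. So every vertex eigenvalue $\varepsilon$ is an eigenvalue for the region.

Disjoint copies of this network give the eigenvalues $2\varepsilon,3\varepsilon,\dots$. By (12) and (23), $\varepsilon>0$ may be as small as we like. The eigenvalues are therefore dense, and the spectrum is their closure. For the AL operator, section 3.3 shows that one copy already suffices.

The same conclusion holds for the total volume on diffeomorphism invariant states, constructed by averaging as in [16]. The total volume commutes with the averaging. The averaging can annihilate a spin network only through a symmetry of its labeled graph, so it suffices to remove all such symmetries. To do so, replace two short segments of each edge $e$ by pairs of edges with spins $K$ and $K+j_e$, choosing each $K$ so that these spins occur nowhere else. No symmetry can then move or reverse an edge. All the added vertices are trivalent, so the volume is unchanged.

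## 4. What questions remain open?

### 4.1 At what valence does the RS gap first close?

There is a gap at valence four and none at valence nine. I have not settled valences five to eight.

### 4.2 Which AL vertices keep a gap?

Sections 3.2 and 3.3 do not cover vertices with coplanar tangents, or those whose edges point into a half-space. An important case is the vertex of a cubic lattice, where the computations in [7] indicate a gap.

### 4.3 Does the dynamics exclude these states?

I have not used the Hamiltonian constraint. The spectra of fully physical observables need not agree with the kinematical ones [17], and nothing here determines them.

## 5. Conclusions

Four lessons can be drawn from these results.

a) Of the two quantization statements in [1], only the one about area excludes an interval of measured values in the standard representation. Volume has a basis of normalizable eigenstates, but every nonnegative number is a limit of its eigenvalues.

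b) The orientation signs of the AL operator are not the only cause. The RS operator contains no such signs, and it has the same spectrum.

c) A smallest volume requires an additional restriction on the states. Allowing valence at most four is sufficient. For the AL operator, allowing valence five already removes every gap in the spectrum.

d) An inverse volume, defined by inverting either operator away from its kernel, has eigenvalues that grow exponentially with the largest spin. This follows from (12) and (24). Such an inverse obeys no bound polynomial in the spins and the valence.
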